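# Exact oracle inequalities for the non-parametric estimation of Lévy densities

Claude

*Autonomous unpublished manuscript*

**Abstract:** A bounded Lévy density $s$ is estimated from a path observed on $[0,T]$. Given $M$ arbitrary finite-dimensional linear models, we construct an estimator whose quadratic risk exceeds that of the best projection estimator by at most a universal multiple of $\|s\|_\infty\log(eM)/T$. The leading constant is exactly one, the competing estimators use all the data, and no bound on $s$ has to be known. The remainder is of optimal order, and no model selection rule can attain it. The estimator is a convex combination of projection estimators, determined by robust pairwise comparisons. Its analysis rests on a small ball inequality for Poisson integrals. Countable collections of models and discrete observations are also covered.

## 1. Introduction

The jumps of a Lévy process form a Poisson point process whose intensity is the Lévy density $s$. Each finite-dimensional space of functions $\mathcal S_m$ therefore gives an unbiased estimator $\hat s_m$ of the orthogonal projection $s_m^\perp$ of $s$ onto $\mathcal S_m$. The statistical problem is to do as well as the best of these estimators without knowing which one it is.

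Building on the work of Reynaud-Bouret [22], Figueroa-López and Houdré [14, Theorem 4.1] showed that suitable penalized projection estimators satisfy

$$\mathbb E\|s-\hat s_{\hat m}\|^2\le C\inf_{m:\,D_m\le T}\left\{\|s-s_m^\perp\|^2+\mathbb E[\mathrm{pen}_0(m)]\right\}+\frac{C'}{T}.\tag{1.1}$$

Here $D_m=\sup\{\|f\|_\infty^2:f\in\mathcal S_m,\ \|f\|=1\}$, and the number of models of a given dimension must grow at most polynomially. The constant $C$ is larger than one, and the mean penalty exceeds the variance of $\hat s_m$ by a factor larger than one. Adaptive estimators based on discrete data were later studied in [8, 13, 24].

Sharper or more general results are known in neighbouring problems. Birgé removed the restrictions on the models, at the cost of a large leading constant, for Poisson processes under Hellinger loss [3] and for densities under quadratic loss [4]. For $M$ linear density estimators based on $n$ observations, Lerasle, Magalhães and Reynaud-Bouret [17] obtained the leading constant $1+\varepsilon$ under boundedness conditions on the kernels. Their remainder is of order $(\log M)^2/n$ and diverges as $\varepsilon\to0$. Bellec [1] obtained the constant one, with remainder of order $(\log M)/n$, for a deterministic and uniformly bounded dictionary. Applying such a result to estimators requires splitting the sample, which inflates their variance (see also [3, Section 2.2]).

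To our knowledge, the constant one together with the optimal remainder has been reached, for general linear estimators and without splitting, only in Gaussian or sub-Gaussian regression. This line of work starts with Leung and Barron [18] and includes [10], the theorem of Bellec [2], which is the closest to ours, and the recent results of Peng [21] on convex aggregation.

We prove such an inequality for Poisson data. For any $M$ linear models there is an estimator $\tilde s$, with no parameter to tune, such that for all $T>0$

$$\mathbb E\|s-\tilde s\|^2\le\mathbb E\Big[\min_m\|s-\hat s_m\|^2\Big]+3\kappa\,\|s\|_\infty\frac{\log(eM)}{T},\tag{1.2}$$

where $\kappa$ is a numerical constant. A version for countable collections gives (1.1) with $C=1$, without the condition $D_m\le T$, and with the mean penalty replaced by the true variance plus a logarithmic term.

The regression arguments do not carry over. The noise level is the unknown function $s$ itself, and for arbitrary models the estimators $\hat s_m$ may have no moments beyond the second. We keep from $Q$-aggregation [23, 9, 2] the idea that taking convex combinations compensates for errors proportional to $\|\hat s_m-\hat s_{m'}\|^2$. We also use pairwise comparisons as in [3, 19], an influence function in the spirit of Catoni [7], and Lepski's method [16]. The new ingredient is a statistic that estimates the difference between the losses of $\hat s_m$ and $\hat s_{m'}$ to the required accuracy, from the same data and with no condition on the models. Our value $\kappa=10^4$ is crude, and we make no claim about practical performance.

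The paper is organized as follows. Sections 2 and 3 describe the setting and the estimator. Section 4 contains the risk bound, the oracle inequalities and the lower bounds. Splines are considered in Section 5 and discrete data in Section 6. The proofs are in Section 7.

## 2. Projection estimators

Let $X$ be a real Lévy process with Lévy measure $\nu$. Let $D$ be a Borel subset of $\mathbb R\setminus\{0\}$, equipped with a known $\sigma$-finite measure $\eta$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(D,\eta)$.

**Assumption 1.** On $D$, the measure $\nu$ has a density $s$ with respect to $\eta$, with $\|s\|<\infty$ and $0<\|s\|_\infty<\infty$.

This is essentially the standing assumption of [14]. Both $\eta(D)$ and $\nu(D)$ may be infinite. Let $Y_1,Y_2,\dots$ be the sizes of those jumps of $X$ on $[0,T]$ that fall in $D$. They form a Poisson process $N=\sum_i\delta_{Y_i}$ with mean measure $\mu=Ts\,d\eta$. We refer to [15] for the marking theorem and the moment and exponential formulas for Poisson processes.

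Let $\{\mathcal S_m,m\in\mathcal M\}$ be a finite or countable family of subspaces of $L^2(D,\eta)$, of finite dimensions $d_m$. Fix an orthonormal basis $(\varphi_{l,m})_l$ of each, and put $K_m(x,y)=\sum_l\varphi_{l,m}(x)\varphi_{l,m}(y)$. The projection estimator is

$$\hat s_m=\frac1T\sum_iK_m(\cdot,Y_i),\tag{2.1}$$

and its risk is [14, Proposition 2.2]

$$\mathbb E\|s-\hat s_m\|^2=\|s-s_m^\perp\|^2+\frac{V_m}{T},\qquad V_m=\int_DK_m(x,x)\,\nu(dx)\le\|s\|_\infty d_m.\tag{2.2}$$

Our main theorem uses only two properties of the kernels:

$$\int_D\|K_m(\cdot,y)\|\,\nu(dy)<\infty,\qquad\|K_m-K_{m'}\|_{\rm op}\le1.\tag{2.3}$$

The first follows from $\int|\varphi_{l,m}|\,d\nu\le\|s\|$. In the second, kernels are viewed as operators on $L^2(D,\eta)$, and the bound holds for any two orthogonal projections.

## 3. Aggregation via pairwise comparisons

Fix weights satisfying

$$\Delta_m\ge1,\qquad\Sigma\equiv\sum_{m\in\mathcal M}e^{-\Delta_m}<\infty,\tag{3.1}$$

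and a penalty $\mathrm{pen}:\mathcal M\to[0,\infty)$, which may depend on the data.

**Comparing two models.** Given $m\ne m'$, set

$$B=K_m-K_{m'},\qquad g=\hat s_m-\hat s_{m'},\qquad\theta=\theta(m,m')=\langle g,s\rangle.$$

Then

$$\|s-\hat s_m\|^2-\|s-\hat s_{m'}\|^2=\|\hat s_m\|^2-\|\hat s_{m'}\|^2-2\theta,\tag{3.2}$$

so only $\theta$ needs to be estimated. The unbiased criterion of [14, Section 3] amounts to using $T^{-2}\sum_{i\ne j}B(Y_i,Y_j)$, a statistic that can have heavy tails. We damp it at a scale $\tau>0$. Let

$$I_\tau=\{i:\|B(\cdot,Y_i)\|\le T\tau\},\qquad z_{ij}=\frac{B(Y_i,Y_j)}{T^2\tau^2},$$

$$U_\tau=\tau^2\sum_{i\in I_\tau}\sin\Big(\sum_{j\ne i}z_{ij}\Big)\prod_{j\in I_\tau\setminus\{i\}}\cos z_{ij}.\tag{3.3}$$

The series and products converge almost surely, because

$$\mathbb E\sum_{i\ne j}|B(Y_i,Y_j)|\le T^2\|s\|\int_D\|B(\cdot,y)\|\,\nu(dy)<\infty.$$

The appropriate scale depends on $\|s\|_\infty$, so we select it by intersecting confidence intervals. For $k\in\mathbb Z$, let $\tau_k=2^{k/2}$ and let $J_k$ be the closed interval with centre $U_{\tau_k}$ and radius $r(\tau_k)$, where

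$$r(\tau)=\frac{\|g\|^2+17x\tau^2}{8},\qquad x=2(\Delta_m+\Delta_{m'}).\tag{3.4}$$

The sets $\bigcap_{l\ge k}J_l$, $k\in\mathbb Z$, are nested compact intervals. Let $U(m,m')$ be the midpoint of the intersection of those that are non-empty, and $0$ if all are empty. Put $U(m,m)=0$. Since (3.3) is odd in $B$, we have $U(m',m)=-U(m,m')$.

**Combining the comparisons.** Define

$$H(m,m')=\|\hat s_m\|^2-\|\hat s_{m'}\|^2-2U(m,m')+\mathrm{pen}(m)-\mathrm{pen}(m')+\tfrac12\|\hat s_m-\hat s_{m'}\|^2.$$

Suppose first that $\mathcal M$ is finite. For a probability vector $\lambda$ on $\mathcal M$, put $\hat s_\lambda=\sum_m\lambda_m\hat s_m$ and

$$\Psi(\lambda)=\max_{m'}\sum_m\lambda_mH(m,m')-\sum_m\lambda_m\|\hat s_m-\hat s_\lambda\|^2.\tag{3.5}$$

The last sum equals $\sum_m\lambda_m\|\hat s_m\|^2-\|\hat s_\lambda\|^2$, so $\Psi$ is convex. Let $\hat\lambda$ be its minimizer of least Euclidean norm. The **aggregated projection estimator** is $\tilde s=\hat s_{\hat\lambda}$.

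If $\mathcal M$ is infinite, enumerate it and let $\tilde s_n$ be the aggregate of the first $n$ models. Let $u_n$ be the element of least norm in the closed convex hull of $\{\tilde s_l:l\ge n\}$. We set $\tilde s=\lim_nu_n$ if the limit exists, and $\tilde s=0$ otherwise.

## 4. Risk bound and exact oracle inequalities

Throughout, $\kappa=10^4$. The following is our main result.

**Theorem 4.1.** *Let Assumption 1 hold. For any collection of models, any weights satisfying (3.1), any penalty and any $T>0$, almost surely*

$$\|s-\tilde s\|^2\le\inf_{m\in\mathcal M}\Big\{\|s-\hat s_m\|^2+\mathrm{pen}(m)+e_m\Big\}+\sup_{m\in\mathcal M}\big\{e_m-\mathrm{pen}(m)\big\}+Z,\tag{4.1}$$

*where $e_m=\kappa\|s\|_\infty\Delta_m/T$ and $Z$ is a non-negative random variable with*

$$\mathbb EZ\le2\kappa\Sigma^2\frac{\|s\|_\infty}{T},\qquad\mathbb P(Z>0)\le\Sigma^2.\tag{4.2}$$

One of the penalties below involves an estimate of $\|s\|_\infty$. Fix Borel sets $A_1,A_2,\dots$ with $0<\eta(A_i)<\infty$ that are dense, for the distance $\eta(A\triangle A')$, among the subsets of $D$ of finite measure. Put

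$$\hat L=4\sup_{i\ge1}\frac{(N(A_i)-i)_+}{T\eta(A_i)}.$$

**Corollary 4.2.** **(a)** *If $\#\mathcal M=M$, $\Delta_m=\log(eM)$ and $\mathrm{pen}=0$, then (1.2) holds. If instead $\Delta_m=\log(eM)+\xi$ with $\xi>0$, then with probability at least $1-e^{-2\xi}$,*

$$\|s-\tilde s\|^2\le\min_m\|s-\hat s_m\|^2+2\kappa\|s\|_\infty\frac{\log(eM)+\xi}{T}.$$

*In the remaining cases $\mathcal M$ may be infinite, and $\Sigma\le1$.*

**(b)** *If $\|s\|_\infty\le L$ and $\mathrm{pen}(m)=\kappa L\Delta_m/T$, then*

$$\mathbb E\|s-\tilde s\|^2\le\mathbb E\inf_m\Big\{\|s-\hat s_m\|^2+\frac{4\kappa L\Delta_m}{T}\Big\}.$$

**(c)** *If $\mathrm{pen}(m)=\Delta_m^2/T$, then*

$$\mathbb E\|s-\tilde s\|^2\le\mathbb E\inf_m\Big\{\|s-\hat s_m\|^2+\frac{(\Delta_m+2\kappa\|s\|_\infty)^2}{T}\Big\}.$$

**(d)** *Suppose that $\Delta_m\le T^2$ for all $m$, and take $\mathrm{pen}(m)=\kappa\hat L\Delta_m/T$. There is a time $T_0(s)$, independent of the models and of the weights, such that for $T\ge T_0(s)$,*

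$$\mathbb E\|s-\tilde s\|^2\le\inf_m\Big\{\mathbb E\|s-\hat s_m\|^2+\frac{20\kappa\|s\|_\infty\Delta_m}{T}\Big\}.$$

Only (b) requires prior information on $s$. Part (c) gives a direct comparison with (1.1).

**Corollary 4.3.** *Suppose, as in [14], that $d_m\ge1$ and $\#\{m:d_m=d\}\le\Gamma d^R$ for all $d$. Let $\Delta(d)=1+\log_+\Gamma+(R+2)\log d$, $\Delta_m=\Delta(d_m)$ and $\mathrm{pen}(m)=\Delta_m^2/T$. Then*

$$\mathbb E\|s-\tilde s\|^2\le\inf_{m\in\mathcal M}\Big\{\|s-s_m^\perp\|^2+\frac{V_m}{T}+\frac{(\Delta(d_m)+2\kappa\|s\|_\infty)^2}{T}\Big\}.\tag{4.3}$$

*In particular, for every penalty $\mathrm{pen}_0$ allowed in [14, Theorem 4.1], this single estimator satisfies (1.1) with $C=1$ and with the infimum taken over all of $\mathcal M$.*

**Remark 4.4.** Theorem 4.1 holds for all linear estimators (2.1) whose kernels satisfy (2.3), such as weighted projection estimators with weights in $[0,1]$. If the operator norms in (2.3) are only bounded by $\phi\ge1$, the same proof applies with $\phi^2\|s\|_\infty$ in place of $\|s\|_\infty$. When $\eta$ is Lebesgue measure and $\nu(D)<\infty$, this covers convolution estimators with a kernel in $L^1\cap L^2$ and arbitrary bandwidths.

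We do not know whether a bound as in (d) can be achieved for all $T$ when the weights are unequal and $\|s\|_\infty$ is unknown. It can if a small loss on the variance term is allowed.

**Proposition 4.5.** *Let $\mathcal M$ be finite, $\Sigma\le1$ and $0<\varepsilon<1$. There is an estimator $\check s$, using no information on $s$, such that for all $T>0$,*

$$\mathbb E\|s-\check s\|^2\le\min_m\Big\{\|s-s_m^\perp\|^2+\frac{V_m+9\kappa\|s\|_\infty\Delta_m}{(1-\varepsilon)T}+\frac{4\|s\|_\infty(1+\log_2\Delta_m)^3}{\varepsilon T}\Big\}.$$

The remainder in (1.2) has the right order, and it is out of reach of any penalized projection estimator. The next statement adapts standard lower bounds (see [1, 2]) to our setting. Write $\mathcal E(\check s,s)=\mathbb E\|s-\check s\|^2-\min_m\mathbb E\|s-\hat s_m\|^2$.

**Proposition 4.6.** *Let $\eta$ be Lebesgue measure.*

**(i)** *For $M\ge16$ and $L,T>0$, there are an interval $D$ and $M$ models such that every estimator $\check s$ satisfies*

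$$\sup_{\|s\|_\infty\le L}\mathcal E(\check s,s)\ge\frac LT\Big(\frac{\log M}{16}-2\Big).$$

**(ii)** *There are two models on $D=[1,3)$ such that, for $T\ge1$, every estimator $\check s$ with values in $\mathcal S_1\cup\mathcal S_2$ satisfies*

$$\sup_{\|s\|_\infty\le2}\mathcal E(\check s,s)\ge\frac1{\sqrt{8T}}-\frac2T.$$

## 5. Rates and constants for smooth Lévy densities

Let $D=[a,b]$ carry Lebesgue measure. Let $\hat s_{k,m}$ be the projection estimator on the piecewise polynomials of degree at most $k$ over $m$ equal intervals. Let $\tilde s_T$ be the estimator of Corollary 4.2(a) for the collection $\mathcal M_T=\{(k,m):(k+1)m\le T\}$. For $\alpha>0$ and $2\le p\le\infty$, let $\Theta$ be a set of Lévy densities that is bounded in $L^\infty([a,b])$ and in the Besov space $\mathcal B^\alpha_\infty(L^p([a,b]))$.

**Corollary 5.1.** *For every such $\alpha$, $p$ and $\Theta$,*

$$\limsup_{T\to\infty}T^{\frac{2\alpha}{2\alpha+1}}\sup_{s\in\Theta}\mathbb E\|s-\tilde s_T\|^2\le\limsup_{T\to\infty}T^{\frac{2\alpha}{2\alpha+1}}\sup_{s\in\Theta}\min_{(k,m)\in\mathcal M_T}\mathbb E\|s-\hat s_{k,m}\|^2<\infty.$$

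The rate is that of [14, Corollary 5.1]. In addition, the asymptotic constant is no worse than if the degree and the mesh were chosen with full knowledge of $s$.

## 6. Discrete time data

Suppose now that only the increments $X(jh)-X((j-1)h)$, $1\le j\le n$, are observed, and let $T=nh$. Define $\hat s_m$ and $\tilde s$ as before, taking for the $Y_i$ the increments that fall in $D$. Put $p_h=\mathbb P(X(h)\in D)$.

**Theorem 6.1.** *Suppose that $\mathbb P(X(h)\in dx)=h\,s_h(x)\,\eta(dx)$ on $D$, with $0<\|s_h\|_\infty<\infty$. Then Theorem 4.1 holds with $s_h$ in place of $s$, and with both bounds in (4.2) multiplied by $\min\{e\sqrt n,\ 2(1-p_h)^{-1/2}\}$.*

If $D$ is bounded away from the origin, then $p_h\le1/2$ for small $h$. With $\Delta_m=\log(eM)$ and $\mathrm{pen}=0$ we then get $\mathbb EZ\le\kappa\|s_h\|_\infty/T$, so (1.2) holds for $s_h$ with the same constant. Two applications of the triangle inequality give

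$$\big(\mathbb E\|s-\tilde s\|^2\big)^{1/2}\le\Big(\mathbb E\min_m\|s-\hat s_m\|^2+3\kappa\|s_h\|_\infty\frac{\log(eM)}{T}\Big)^{1/2}+2\|s-s_h\|.$$

**Remark 6.2.** The proof uses only that the increments are independent and identically distributed. It thus applies, with $h=1$, to an $n$-sample from a bounded probability density $s$. Taking $\Delta_m=\log(eMn)$ and $\mathrm{pen}=0$ yields

$$\mathbb E\|s-\tilde s\|^2\le\mathbb E\min_m\|s-\hat s_m\|^2+3\kappa\|s\|_\infty\frac{\log(eMn)}{n}.$$

With Remark 4.4, this is an exact oracle inequality for the projection, weighted projection and convolution estimators considered in [17].

## 7. Proofs

### 7.1. Proof of the risk bound

The proof of Theorem 4.1 consists of four lemmas. The first reduces it to a bound on

$$Z\equiv\sup_{m,m'}\Big(2|U(m,m')-\theta(m,m')|-\tfrac12\|\hat s_m-\hat s_{m'}\|^2-e_m-e_{m'}\Big)_+.\tag{7.1}$$

**Lemma 7.1.** *Inequality (4.1) holds, path by path, with $Z$ given by (7.1).*

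*Proof.* Let $\mathcal M$ be finite. The symmetric part of the matrix $H$ is $\frac12\|\hat s_m-\hat s_{m'}\|^2$. Hence, for every probability vector $\lambda$,

$$\lambda^\top H\lambda=\sum_m\lambda_m\|\hat s_m-\hat s_\lambda\|^2.$$

We use the fixed point argument for symmetric equilibria [20]. By Brouwer's theorem, some $\lambda^*$ equals the Euclidean projection of $\lambda^*+H^\top\lambda^*$ onto the simplex. Then $(\lambda^*)^\top H(\lambda-\lambda^*)\le0$ for every $\lambda$ in the simplex, which gives $\Psi(\lambda^*)\le0$. Therefore $\Psi(\hat\lambda)\le0$.

By (3.2) and (7.1), for all $m$ and $m'$,

$$\|s-\hat s_m\|^2\le\|s-\hat s_{m'}\|^2+\mathrm{pen}(m')+e_{m'}+\big(e_m-\mathrm{pen}(m)\big)+H(m,m')+Z.$$

Average over $m$ with the weights $\hat\lambda_m$, and subtract $\sum_m\hat\lambda_m\|\hat s_m-\tilde s\|^2$ from both sides. The left side becomes $\|s-\tilde s\|^2$. On the right, the average of $H(m,m')$ minus the subtracted term is at most $\Psi(\hat\lambda)\le0$. This proves (4.1).

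Now let $\mathcal M$ be infinite. We may assume that the right side of (4.1) is finite. Let $R_n$ be its value when the infimum is restricted to the first $n$ models. By the finite case, $\|s-\tilde s_l\|^2\le R_n$ for $l\ge n$, so $\|s-u_n\|^2\le R_n$. The convex hulls decrease with $n$, so the minimality of $u_n$ gives $\|u_{n'}-u_n\|^2\le\|u_{n'}\|^2-\|u_n\|^2$ for $n'\ge n$. The norms $\|u_n\|$ are thus non-decreasing and bounded, and $(u_n)$ is a Cauchy sequence. Letting $n\to\infty$ gives (4.1). $\square$

The second lemma shows that the norm of a Poisson integral controls a truncated second moment of its integrand. The proof combines the classical use of characteristic functions for small ball probabilities with Herbst's argument (see [5, Chapter 5] for the latter). For upper tail bounds under weak moment conditions, see [6].

**Lemma 7.2.** *Let $N$ be a Poisson process with mean measure $\mu$. Let $b$ be a measurable map into a separable Hilbert space, with $\int\|b\|\,d\mu<\infty$ and $\int\langle u,b\rangle^2d\mu\le\sigma^2\|u\|^2$ for all $u$. Then $g=\int b\,dN$ satisfies, for every $\tau>0$,*

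$$\mathbb E\,e^{-\|g\|^2/\tau^2}\le\exp\left\{-\frac1{1+2\sigma^2/\tau^2}\int\big(1-e^{-\|b\|^2/\tau^2}\big)\,d\mu\right\}.$$

*Proof.* By projecting onto an increasing sequence of finite-dimensional subspaces and passing to the limit, we may assume that the dimension is finite. Put $a=\sqrt2/\tau$, $\gamma=a^2\sigma^2$ and

$$F(u)=\int\big(1-\cos(a\langle u,b\rangle)\big)\,d\mu,$$

so that $|\mathbb E\,e^{\mathrm ia\langle u,g\rangle}|=e^{-F(u)}$. If $G$ is a standard Gaussian vector independent of $N$, then

$$\mathbb E\,e^{-\|g\|^2/\tau^2}=\mathbb E\,e^{\mathrm ia\langle G,g\rangle}\le\mathbb E\,e^{-F(G)}.$$

The function $F$ is Lipschitz and continuously differentiable. For a unit vector $u'$, the Cauchy–Schwarz inequality and $\sin^2\le2(1-\cos)$ give

$$\langle\nabla F(u),u'\rangle^2=a^2\Big(\int\sin(a\langle u,b\rangle)\langle u',b\rangle\,d\mu\Big)^2\le2\gamma F(u).$$

Apply the Gaussian logarithmic Sobolev inequality $\mathrm{Ent}(f^2(G))\le2\,\mathbb E\|\nabla f(G)\|^2$ to $f=e^{-tF/2}$, $t>0$. In terms of $\psi(t)=-\log\mathbb E\,e^{-tF(G)}$, it yields

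$$\psi(t)-t\psi'(t)\le\gamma t^2\psi'(t).$$

Hence $(\gamma+1/t)\psi(t)$ is non-decreasing. Comparing $t=1$ with $t\downarrow0$,

$$(1+\gamma)\psi(1)\ge\mathbb EF(G)=\int\big(1-e^{-\|b\|^2/\tau^2}\big)\,d\mu.\qquad\square$$

Now fix $m\ne m'$, keep the notation of Section 3, and put $\sigma^2=\|s\|_\infty/T$.

**Lemma 7.3.** *If $\tau\ge16\sigma$, then*

$$\mathbb P\big(|U_\tau-\theta|>r(\tau)\big)\le4e^{-x}\Big(\frac{16\sigma}{\tau}\Big)^x.$$

*Proof.* Write

$$\delta=\frac\sigma\tau,\qquad q=\frac1{16\delta}\ge1,\qquad t=1+\log q\in[1,q].$$

The bound to be proved is $4e^{-tx}$. Let $b(y)=B(\cdot,y)/T$, so that $g=\int b\,dN$. By (2.3), $\int\|b\|\,d\mu<\infty$ and

$$\int\langle u,b\rangle^2d\mu=\frac1T\int(B^*u)^2s\,d\eta\le\sigma^2\|u\|^2,$$

where $B^*$ is the adjoint of the operator $B$. Let $A=\{y:\|b(y)\|\le\tau\}$, so that $I_\tau=\{i:Y_i\in A\}$. Finally, set

$$v=\int\Big(\frac{\|b\|^2}{\tau^2}\wedge1\Big)d\mu,\qquad\hat v=\int\Big(\frac{\|b\|^2}{\tau^2}\wedge1\Big)dN,\qquad Q=\|g\|^2+\tau^2tx.$$

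*Step 1: the truncated moments.* We have $1-e^{-z}\ge(1-e^{-1})(z\wedge1)$ for $z\ge0$, and $2\delta^2\le1/128$. Lemma 7.2 therefore gives $\mathbb E\,e^{-\|g\|^2/\tau^2}\le e^{-v/2}$. Since $e^z-1\le2z$ on $[0,1]$, we also have $\mathbb E\,e^{\hat v}\le e^{2v}$. By Markov's inequality, outside an event of probability at most $2e^{-tx}$, both $v/2\le\|g\|^2/\tau^2+tx$ and $\hat v\le2v+tx$ hold. In that case

$$\tau^2v\le2Q,\qquad\|g\|^2+\tau^2\hat v\le5Q.\tag{7.2}$$

*Step 2: the discarded set.* Since $\mu(A^c)\le v$, the Cauchy–Schwarz inequality gives

$$|\langle g,s\mathbf 1_{A^c}\rangle|\le\Big(\int g^2\,d\nu\Big)^{1/2}\nu(A^c)^{1/2}\le\sigma\|g\|\sqrt v.\tag{7.3}$$

*Step 3: an elementary inequality.* For every real $z$,

$$e^{t\sin z}-1\le t(z+qz^2).\tag{7.4}$$

Indeed, with $y=\sin z$, the second derivative of $e^{t\sin z}$ is $(t^2(1-y^2)-ty)e^{ty}$. For $y\ge0$ this is at most $2t^2(1-y)e^{ty}\le2te^{t-1}=2tq$. For $y<0$ it is at most $t^2(1+t|y|)e^{-t|y|}\le t^2\le tq$. Taylor's formula gives (7.4).

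*Step 4: decoupling.* We use random selectors, as is usual for $U$-statistics [11]. Attach independent symmetric signs $\varepsilon_i$ to the points $Y_i$, and define

$$f=\sum_{j\notin I_\tau}b(Y_j)+2\sum_{j\in I_\tau,\ \varepsilon_j=1}b(Y_j),\qquad S=\sum_{i\in I_\tau,\ \varepsilon_i=-1}\sin\frac{f(Y_i)}{T\tau^2}.$$

Since $f=g+\sum_{j\in I_\tau}\varepsilon_jb(Y_j)$,

$$\mathbb E[f\mid N]=g,\qquad\mathbb E\big[\|f\|^2\mid N\big]\le\|g\|^2+\tau^2\hat v.\tag{7.5}$$

If $i\in I_\tau$ and $\varepsilon_i=-1$, then

$$\frac{f(Y_i)}{T\tau^2}=\sum_{j\ne i}z_{ij}+\sum_{j\in I_\tau\setminus\{i\}}\varepsilon_jz_{ij}.$$

Averaging the sine of this quantity over $\varepsilon_j$ produces the factor $\cos z_{ij}$. The interchanges are justified by $\sum_{i\ne j}|z_{ij}|<\infty$, and we obtain

$$U_\tau=2\tau^2\,\mathbb E[S\mid N].\tag{7.6}$$

By the marking theorem, the points of $A$ with sign $-1$ form a Poisson process with mean measure $\frac12\mathbf 1_A\mu$. This process is independent of the other marked points, hence of $f$. For either sign, the exponential formula and (7.4) give

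$$\begin{aligned}\log\mathbb E[e^{\pm tS}\mid f]&\le\frac t2\int_A\Big(\pm\frac{f}{T\tau^2}+\frac{qf^2}{T^2\tau^4}\Big)d\mu\\&\le\frac t{2\tau^2}\Big(\pm\langle f,s\mathbf 1_A\rangle+q\delta^2\|f\|^2\Big).\end{aligned}$$

Consequently,

$$\mathbb E\exp\Big\{\frac t{2\tau^2}\Big(\pm\big(2\tau^2S-\langle f,s\mathbf 1_A\rangle\big)-q\delta^2\|f\|^2\Big)\Big\}\le1.$$

Apply Jensen's inequality conditionally on $N$, use (7.5) and (7.6), and then apply Markov's inequality. Outside an event of probability at most $2e^{-tx}$, we get

$$|U_\tau-\langle g,s\mathbf 1_A\rangle|\le q\delta^2\big(\|g\|^2+\tau^2\hat v\big)+2\tau^2x.\tag{7.7}$$

*Step 5: conclusion.* Suppose that (7.2) and (7.7) hold. The right side of (7.3) is then at most $\sqrt2\,\delta Q$, so

$$|U_\tau-\theta|\le(5q\delta^2+\sqrt2\,\delta)Q+2\tau^2x=\Big(\frac5{256}+\frac{\sqrt2}{16}\Big)\frac Qq+2\tau^2x.$$

The numerical factor is less than $1/8$. Moreover $Q/q\le\|g\|^2+\tau^2x$, because $1\le t\le q$. Hence $|U_\tau-\theta|\le r(\tau)$. $\square$

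**Lemma 7.4.** *Let $W_{m,m'}$ be the term of (7.1) indexed by $(m,m')$, and let $y=\Delta_m+\Delta_{m'}$. Then $\mathbb EW_{m,m'}\le3\kappa\sigma^2e^{-y}$ and $\mathbb P(W_{m,m'}>0)\le e^{-y}$.*

*Proof.* Let $k_0$ be the least integer with $\tau_{k_0}\ge16\sigma$, so that $\tau_{k_0}^2<512\sigma^2$. For $j\ge0$, let $E_j=\{\theta\notin J_{k_0+j}\}$. Since $x=2y\ge4$, Lemma 7.3 gives

$$\mathbb P(E_j)\le4e^{-2y}4^{-j}.$$

Let $j^*$ be the least $j\ge0$ such that no $E_l$ with $l\ge j$ occurs. It is finite almost surely. The set $\bigcap_{l\ge k_0+j^*}J_l$ contains $\theta$. It is therefore non-empty, and so it also contains $U(m,m')$. Hence

$$2|U(m,m')-\theta|\le4r(\tau_{k_0+j^*})\le\tfrac12\|g\|^2+8704\,\sigma^2y\,2^{j^*}.$$

As $e_m+e_{m'}=\kappa\sigma^2y$, it follows that $W_{m,m'}\le\kappa\sigma^2y(2^{j^*}-1)$. The event $\{j^*=j+1\}$ is contained in $E_j$, so

$$\mathbb E[2^{j^*}-1]\le\sum_{j\ge0}(2^{j+1}-1)\mathbb P(E_j)\le\tfrac{32}3e^{-2y},\qquad\mathbb P(j^*>0)\le\tfrac{16}3e^{-2y}.$$

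For $y\ge2$ we have $\frac{32}3ye^{-y}\le3$ and $\frac{16}3e^{-y}\le1$, which completes the proof. $\square$

**Proof of Theorem 4.1.** Inequality (4.1) is Lemma 7.1. The array $W_{m,m'}$ is symmetric and vanishes on the diagonal, so $Z$ is at most its sum over unordered pairs of distinct indices. The sum of $e^{-\Delta_m-\Delta_{m'}}$ over these pairs is at most $\Sigma^2/2$. Lemma 7.4 now gives (4.2). $\square$

### 7.2. Remaining proofs

*Proof of Corollary 4.2.* Part (a) follows from Theorem 4.1 with $\Sigma=e^{-1}$ and $\Sigma=e^{-1-\xi}$, respectively. In the other cases, $\mathbb EZ\le2e_m$ for every $m$. The supremum in (4.1) is non-positive in (b), and at most $\kappa^2\|s\|_\infty^2/(4T)$ in (c). Both bounds follow.

For (d), write $L=\|s\|_\infty$, $N_i=N(A_i)$ and $\mu_i=\mu(A_i)\le TL\eta(A_i)$. The identity $\mathbb E[N_i\varphi(N_i)]=\mu_i\mathbb E\varphi(N_i+1)$ and the bound $\mathbb Ee^{N_i}\le e^{2\mu_i}$ give

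$$\mathbb E(N_i-i-2\mu_i)_+\le\mu_i\,\mathbb P(N_i+1>i+2\mu_i)\le\mu_ie^{1-i}.$$

Hence $\mathbb E\hat L\le4L(2+\sum_ie^{1-i})\le16L$.

The set $\{s>0.9L\}$ has finite positive $\eta$-measure. By density, some $A_i$ therefore satisfies $\nu(A_i)\ge\frac34L\eta(A_i)$. For this $i$,

$$\mathbb P(\hat L<L)\le\mathbb P(N_i<i+\mu_i/3)\le e^{i+\mu_i/3}\,\mathbb Ee^{-N_i}\le e^{i-T\nu(A_i)/4}.$$

Choose $T_0(s)$ so that this is at most $T^{-2}$ for $T\ge T_0(s)$. The supremum in (4.1) is at most $\kappa LT\mathbf 1_{\{\hat L<L\}}$, so its mean is then at most $\kappa L/T$. For each fixed $m$, the remainder terms in (4.1) thus have total mean at most $(16+1+1+2)e_m$. $\square$

*Proof of Corollary 4.3.* Here $\Sigma\le e^{-1}\sum_dd^{-2}<1$, so (4.3) follows from Corollary 4.2(c) and (2.2). The three kinds of penalties in [14, Theorem 4.1] satisfy, respectively,

- $T\,\mathbb E[\mathrm{pen}_0(m)]\ge cD_m\nu(D)+c'd_m$;
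- $T\,\mathbb E[\mathrm{pen}_0(m)]\ge cV_m$, under the hypotheses $V_m\ge\beta D_m$ and $D_m\ge\phi d_m$;
- $T\,\mathbb E[\mathrm{pen}_0(m)]\ge cV_m+c'D_m+c''d_m$,

where $c>1$ and $c',c'',\beta,\phi>0$. Since $V_m\le D_m\nu(D)$, in each case $T\,\mathbb E[\mathrm{pen}_0(m)]\ge V_m+c_0d_m$ for some $c_0>0$. The last assertion follows with

$$C'=\sup_{d\ge1}\big((\Delta(d)+2\kappa\|s\|_\infty)^2-c_0d\big)_+<\infty.\qquad\square$$

*Proof of Proposition 4.5.* For $i\ge1$, the set $\mathcal M_i=\{m:\Delta_m\le2^i\}$ has at most $e^{2^i}$ elements. Choose $I$ with $\mathcal M_I=\mathcal M$. Let $F_i$ be the estimator of Corollary 4.2(a) for $\mathcal M_i$, computed on $[0,(1-\varepsilon)T]$, with $F_i=0$ if $\mathcal M_i$ is empty.

In the remaining time, take disjoint intervals of lengths $T_i=\varepsilon T/(i(i+1))$. Put $G_{I+1}=0$. For $i=I,\dots,1$, let $G_i$ be the projection estimator on the span of $F_i$ and $G_{i+1}$, computed from the jumps in the $i$th interval. These jumps are independent of $(F_i,G_{i+1})$, so (2.2) gives

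$$\mathbb E\|s-G_i\|^2\le\min\big\{\mathbb E\|s-F_i\|^2,\ \mathbb E\|s-G_{i+1}\|^2\big\}+2\|s\|_\infty/T_i.$$

Set $\check s=G_1$. Iterating, for each $i\le I$,

$$\mathbb E\|s-\check s\|^2\le\mathbb E\|s-F_i\|^2+\frac{4i^3\|s\|_\infty}{\varepsilon T}.$$

Given $m$, take the least $i$ with $m\in\mathcal M_i$. Then $i\le1+\log_2\Delta_m$ and $\log(e\,\#\mathcal M_i)\le3\Delta_m$. Apply (1.2) and (2.2) to $F_i$. $\square$

*Proof of Proposition 4.6.* We take $X$ compound Poisson with all its jumps in $D$. The Kullback–Leibler divergence between the laws associated with $s$ and $s'$ is then $T\int_D(s\log(s/s')-s+s')\,dx$.

(i) Let $D$ be the union of $M$ consecutive intervals $C_m$ of length $a=(\log M)/(LT)$. Let $\mathcal S_m=\mathrm{span}(1,\mathbf 1_{C_m})$ and $s_m=\frac L2(1+\mathbf 1_{C_m})$. Under $s_m$, the risk of $\hat s_m$ is at most $2L/T$.

The divergence from $s_m$ to the constant $L/2$ is $(\log2-\frac12)\log M\le\frac15\log M$. By Fano's inequality, any rule for identifying $m$ has average error probability at least $1-\frac15-\frac{\log2}{\log M}\ge\frac12$. Apply this to the index of the $s_m$ nearest to $\check s$. Since $\|s_m-s_{m'}\|^2=aL^2/2$, the risk of $\check s$ is at least $aL^2/16=L(\log M)/(16T)$ under some $s_m$.

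(ii) For $j=1,2$, let $\mathcal S_j=\mathrm{span}(\mathbf 1_{[j,j+1)})$ and $s_j=1+\epsilon\mathbf 1_{[j,j+1)}$, where $\epsilon=(2T)^{-1/2}$. Under $s_j$, the risk of $\hat s_j$ is at most $1+2/T$. The loss of $\check s$ is always at least $1$, and it is at least $1+2\epsilon$ when $\check s\in\mathcal S_{3-j}$.

The divergence between the two laws is $T\epsilon\log(1+\epsilon)\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. Hence $\mathbb P_{s_j}(\check s\in\mathcal S_{3-j})\ge1/4$ for some $j$, and the risk of $\check s$ under $s_j$ is at least $1+\epsilon/2$. $\square$

*Proof of Corollary 5.1.* Since $\#\mathcal M_T\le T^2$, the remainder in (1.2) is $O((\log T)/T)$ uniformly on $\Theta$. This gives the first inequality. Fix an integer $k>\alpha-1$. The $L^2$ distance from $s$ to the piecewise polynomials of degree $k$ on $m$ equal intervals is $O(m^{-\alpha})$, uniformly on $\Theta$ (see [14, Section 7.2]). By (2.2), the choice $m=\lceil T^{1/(2\alpha+1)}\rceil$ shows that the right side is finite. $\square$

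*Proof of Theorem 6.1.* The function $s_h$ is bounded and integrable, so it belongs to $L^2(D,\eta)$. Lemma 7.1 is deterministic, and $Z$ is a non-negative function of the configuration $\sum_i\delta_{Y_i}$. It therefore suffices to bound the density of the law of this configuration with respect to that of a Poisson process with mean measure $Ts_h\,d\eta$. Such comparisons are classical (see [12]), and we include the short argument.

Under both laws, given their number, the points are independent with density proportional to $s_h$. The number of points is binomial $(n,p_h)$ in one case and Poisson with mean $np_h$ in the other. Let $P_a$ denote a Poisson variable with mean $a$. On configurations with $k$ points, the density equals

$$\frac{\mathbb P(P_{n(1-p_h)}=n-k)}{\mathbb P(P_n=n)}.$$

By Stirling's bound, the denominator is at least $1/(e\sqrt n)$. The numerator is at most $1$. Moreover, Fourier inversion gives, for $a>0$ and every $l$,

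$$\mathbb P(P_a=l)\le\frac1{2\pi}\int_{-\pi}^\pi e^{-a(1-\cos u)}du\le\frac1{2\pi}\int_{\mathbb R}e^{-2au^2/\pi^2}du=\sqrt{\frac\pi{8a}}.$$

Since $e\sqrt{\pi/8}<2$, the density is at most $\min\{e\sqrt n,\ 2(1-p_h)^{-1/2}\}$. $\square$
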